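\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title{Symplectic almost commuting schemes via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\renewcommand{\sp}{\mathfrak{sp}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\quo}{/\!/}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\begin{document}
\begin{abstract}
We give an elementary proof of Losev's theorem that the almost commuting scheme of $\sp_{2n}$
is a reduced and irreducible complete intersection, and of his description of its categorical quotient.
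\end{abstract}
\maketitle

\section{Introduction}\label{S_intro}
For a complex reductive Lie algebra $\g$, let $C_2(\g)\subset\g^{\oplus 2}$ denote the scheme of pairs
with $[x,y]=0$. Richardson showed that it is irreducible, \cite{Richardson}. Its scheme structure is much
harder to control: the recent preprint \cite{SY} obtains normality by means of the categorical Langlands
correspondence. Allowing the commutator to have rank one leads to more accessible schemes. For
$\mathfrak{gl}_n$, Gan and Ginzburg proved that the equation $[x,y]+ij=0$, where $i$ is a vector and $j$
is a covector, defines a reduced complete intersection with $n+1$ components, \cite[Theorem 1.1.2]{GG}.

This note concerns the symplectic version, introduced by Losev in \cite{Losev}. Let $V=\C^{2n}$ carry
a symplectic form $\omega$, and put $G=\Sp(V)$, $\g=\sp(V)$, so that $\dim\g=2n^2+n$. For $i\in V$, write
$i^2\in\g$ for the operator $v\mapsto\omega(i,v)i$. Other normalizations of the isomorphism
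$S^2(V)\cong\g$ amount to rescaling $i$. The {\it almost commuting scheme} $X_n$ is the scheme-theoretic
zero fiber of
$$\mu:\g^{\oplus 2}\oplus V\rightarrow\g,\qquad \mu(x,y,i)=[x,y]+i^2.$$

Our purpose is to give a simpler proof of the main result of \cite{Losev}.

\begin{Thm}[Theorem 1.2 in \cite{Losev}]\label{Thm:main}
$X_n$ is an irreducible and reduced complete intersection, and $\dim X_n=2n^2+3n$.
\end{Thm}

We also reprove its application to $C_2(\g)$. Let $\h\subset\g$ be a Cartan subalgebra, and let the Weyl
group $W$ act diagonally on $\h^{\oplus 2}$.

\begin{Thm}[Theorem 1.3 in \cite{Losev}]\label{Thm:quotient}
The inclusions $\h^{\oplus 2}\subset C_2(\g)\subset X_n$ induce isomorphisms of schemes
$\h^{\oplus 2}/W\xrightarrow{\sim}C_2(\g)\quo G\xrightarrow{\sim}X_n\quo G$.
\end{Thm}

The first of these isomorphisms was obtained earlier by Chen and Ng\^o, \cite{CN}.

Two proofs of Theorem \ref{Thm:main} are available. The original one describes $X_n$ near a closed orbit
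using the symplectic slice theorem, and then estimates dimensions in the local model. The shorter proof
of Goyal, \cite[Section 2.1]{Goyal}, embeds $X_n$ symplectically into the Gan--Ginzburg scheme of
$\mathfrak{gl}_{2n}$. It uses the Lagrangian subschemes found in \cite{GG}, the theorem that subvarieties
of isotropic varieties are isotropic, and the irreducibility of the regular semisimple locus from
\cite[Lemma 2.9]{Losev}.

We replace all of these inputs with one observation, Lemma \ref{Lem:key}: {\it once $x$ is fixed, the
vector $i$ is confined to finitely many isotropic subspaces of $V$}. It takes a few lines to prove,
for all $x$ at once, and it gives both the dimension estimate and a parametrization of the regular
semisimple locus. The parametrization also proves Theorem \ref{Thm:quotient}, with no need for the
classification of closed orbits or for the theorem of Wallach on Poisson generators used in \cite{Losev}.
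Apart from the Jordan normal form, Theorem \ref{Thm:main} needs only basic dimension theory and the fact
that a generically reduced complete intersection is reduced.

The overall plan, which is to bound the fibers of the characteristic polynomial and then pass to the
regular semisimple locus, comes from \cite{GG} and was followed in \cite{Goyal}. The precursors of the
individual steps are indicated as we go.

\section{Geometry of the almost commuting scheme}
\subsection{Isotropy property}
For $z\in\End(V)$, define $z^*$ by $\omega(zv,w)=\omega(v,z^*w)$. Thus $z^{**}=z$, the algebra $\g$ is
given by $z^*=-z$, and the group $G$ by $z^*z=1$. The cyclic property of the trace gives
\begin{equation}\label{eq:trace}
\tr\big(z\,\mu(x,y,i)\big)=\tr([z,x]y)+\omega(i,zi)\quad\text{for all }z\in\End(V).
\end{equation}
For $x\in\g$, let $A_x$ be the associative algebra of {\it all} endomorphisms of $V$ that commute
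with $x$.

\begin{Lem}\label{Lem:key}
Let $x\in\g$.
\begin{enumerate}
\item If $(x,y,i)\in X_n$, then the subspace $A_xi\subset V$ is isotropic.
\item There are only finitely many $A_x$-stable subspaces in $V$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) By (\ref{eq:trace}), we have $\omega(i,zi)=0$ for all $z\in A_x$. Since $x^*=-x$, the algebra $A_x$
is closed under $*$. Hence $\omega(z_1i,z_2i)=\omega(i,z_1^*z_2i)=0$ for all $z_1,z_2\in A_x$.

(2) Decompose $V=\bigoplus_k V_k$ into Jordan blocks of $x$. The algebra $A_x$ contains $x$ and the
projections to the blocks. So an $A_x$-stable subspace is a direct sum of $x$-stable subspaces of the
$V_k$. The Jordan block $V_k$ has exactly $\dim V_k+1$ such subspaces.
\end{proof}

\begin{Rem}
Part (2) is classical, see \cite{FHL}, and is a relative of \cite[Lemma 2.1.1]{GG}. A trace computation
similar to that in (1) occurs in \cite[Lemma 2.1.3]{GG}, for the algebra generated by $x$ and $y$.
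The point of using $A_x$ is that it satisfies (1) and (2) simultaneously. For nilpotent $x$, the possible
vectors $i$ were determined in \cite[Section 2.2]{Goyal} by a computation with $\mathfrak{sl}_2$-triples.
\end{Rem}

\subsection{Fibers of the characteristic polynomial}
The characteristic polynomial of $x\in\g$ has the form $t^{2n}+c_1t^{2n-2}+\ldots+c_n$. Define
$\chi:X_n\rightarrow\C^n$ by $\chi(x,y,i)=(c_1,\ldots,c_n)$.

Recall that the elements of $\g$ with a given characteristic polynomial form finitely many $G$-orbits.
Indeed, they have finitely many Jordan forms, and the Jordan form determines the $G$-orbit,
\cite[Section 1.4]{Jantzen}. (If $x'=gxg^{-1}$ with $x,x'\in\g$ and $g\in\GL(V)$, then $g^*g$ commutes
with $x$. Take a square root $s$ of $g^*g$ that is a polynomial in $g^*g$. Then $gs^{-1}$ lies in $G$
and conjugates $x$ to $x'$.)

\begin{Cor}\label{Cor:fibers}
Every fiber of $\chi$ has dimension at most $\dim\g+n$.
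\end{Cor}
\begin{proof}
It suffices to bound the dimension of the set of $(x,y,i)\in X_n$ with $x$ in a single orbit
$\mathbb{O}$. For fixed $x$, Lemma \ref{Lem:key} places $i$ in a finite union of subspaces of dimension
at most $n$. For fixed $x$ and $i$, the element $y$ is unique up to the centralizer
$\mathfrak{z}_\g(x)$. So the dimension is at most
$\dim\mathbb{O}+n+\dim\mathfrak{z}_\g(x)=\dim\g+n$.
\end{proof}

\subsection{Regular semisimple locus}
Let $X_n^{reg}\subset X_n$ be the open subset where $x$ has $2n$ distinct eigenvalues. Here we
parametrize it, compare with \cite[Section 2.5]{GG} and \cite[Lemma 2.9]{Losev}.

Use a Darboux basis to write $V=\C^n\oplus\C^n$, with $\omega((u,v),(u',v'))=u^Tv'-v^Tu'$. We take $\h$
to consist of the matrices $h(a)=\diag(a_1,\ldots,a_n,-a_1,\ldots,-a_n)$, $a\in\C^n$. Let $U\subset\C^n$
be the open set where these $2n$ entries are distinct. For $a\in U$ and $b,u\in\C^n$, set
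\begin{equation}\label{eq:sigma}
\sigma(a,b,u)=\left(h(a),\ h(b)+\begin{pmatrix}0&K\\0&0\end{pmatrix},\ (u,0)\right),
\qquad K_{kl}=-\frac{u_ku_l}{a_k+a_l}.
\end{equation}
The matrix $K$ is symmetric, so the second component lies in $\g$. Moreover,
$$\left[h(a),\begin{pmatrix}0&K\\0&0\end{pmatrix}\right]=-\begin{pmatrix}0&uu^T\\0&0\end{pmatrix}
=-(u,0)^2,$$
and therefore $\sigma(a,b,u)\in X_n^{reg}$.

\begin{Lem}\label{Lem:normal_form}
Every point of $X_n^{reg}$ is $G$-conjugate to some $\sigma(a,b,u)$. In particular, $X_n^{reg}$ is
irreducible.
\end{Lem}
\begin{proof}
Let $(x,y,i)\in X_n^{reg}$. Eigenlines $V_\lambda,V_\nu$ of $x$ are orthogonal unless $\lambda+\nu=0$.
So $V$ is the orthogonal sum of $n$ symplectic planes $V_\lambda\oplus V_{-\lambda}$. The subspace $A_xi$
is $x$-stable, hence a sum of eigenlines. By Lemma \ref{Lem:key} it is isotropic, so it contains at most
one eigenline from each plane. Thus $x$ has a Darboux eigenbasis such that $i$ lies in the span of the
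first $n$ vectors. Acting by $G$, we may assume that $x=h(a)$ and $i=(u,0)$. Now the equation
$[x,y]+i^2=0$ determines $y$ up to $\mathfrak{z}_\g(x)=\h$, and so $(x,y,i)=\sigma(a,b,u)$ for some $b$.

Consequently, $X_n^{reg}$ is the image of the irreducible variety $G\times U\times\C^n\times\C^n$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:main}}
\begin{proof}
Let $Z$ be an irreducible component of $X_n$. Since $X_n$ is cut out by $\dim\g$ equations in a space of
dimension $2\dim\g+2n$, Krull's theorem and Corollary \ref{Cor:fibers} give
$$\dim\g+2n\leqslant\dim Z\leqslant\dim\g+n+\dim\overline{\chi(Z)}\leqslant\dim\g+2n.$$
So equality holds throughout. It follows that $X_n$ is a complete intersection of dimension
$\dim\g+2n=2n^2+3n$, and that $\chi(Z)$ is dense in $\C^n$. The latter implies that $Z$ meets
$X_n^{reg}$. Thus $X_n^{reg}$ is dense in $X_n$, and $X_n$ is irreducible by Lemma \ref{Lem:normal_form}.

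As in \cite{GG,Losev}, we get reducedness from a smooth point. Take $(x,y,i)=\sigma(a,0,u)$ with
$a\in U$ and $u=(1,\ldots,1)$. Suppose that $z\in\g$ is orthogonal to the image of $d\mu$ at this point
with respect to the trace form, which is nondegenerate on $\g$. Differentiating (\ref{eq:trace}) in $y$
gives $[z,x]=0$, so $z\in\h$. Differentiating in $i$ gives $2\omega(v,zi)=0$ for all $v\in V$, so $zi=0$.
By the choice of $u$, this forces $z=0$. Hence $d\mu$ is surjective and the scheme $X_n$ is smooth at
our point. Being irreducible, $X_n$ is generically reduced. A complete intersection has no embedded
components, \cite[Section 18.2]{Eisenbud}, so $X_n$ is reduced.
\end{proof}

\section{The categorical quotient}
In this section we deduce Theorem \ref{Thm:quotient}. Since $C_2(\g)$ is the subscheme of $X_n$ defined
by $i=0$, we have the restriction homomorphisms
$$\C[X_n]^G\xrightarrow{\ \alpha\ }\C[C_2(\g)]^G\xrightarrow{\ \beta\ }\C[\h^{\oplus 2}]^W.$$

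\begin{proof}[Proof of Theorem \ref{Thm:quotient}]
The group $G$ is reductive, so $\alpha$ is surjective. Therefore $\alpha$ and $\beta$ are both
isomorphisms as soon as $\beta\alpha$ is bijective.

First we check injectivity. For $t\in\C^\times$, the element
$\diag(t,\ldots,t,t^{-1},\ldots,t^{-1})\in G$ sends $\sigma(a,b,u)$ to $\sigma(a,b,tu)$, see
(\ref{eq:sigma}). Letting $t\rightarrow 0$, we find that every $F\in\C[X_n]^G$ satisfies
$$F(\sigma(a,b,u))=F(h(a),h(b),0).$$
If $\beta\alpha(F)=0$, then $F$ vanishes on $X_n^{reg}$ by Lemma \ref{Lem:normal_form}. Since $X_n$ is
irreducible and reduced, $F=0$.

Surjectivity is the classical argument with multisymmetric functions, compare with
\cite[Chapter II]{Weyl}. Write points of $\h^{\oplus 2}$ as $(h(a),h(b))$. The group
$W=S_n\ltimes\{\pm1\}^n$ permutes the pairs $(a_k,b_k)$ and changes their signs. So
$\C[\h^{\oplus 2}]^W=(R^{\otimes n})^{S_n}$, where $R\subset\C[\xi,\eta]$ is the algebra of even
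polynomials. By polarization, this space is spanned by the elements
$f^{\otimes n}=\prod_kf(a_k,b_k)$ with $f\in R$. By Newton's identities, $f^{\otimes n}$ is a polynomial
in the sums $\sum_kf(a_k,b_k)^m$, $1\leqslant m\leqslant n$. These sums are linear combinations of the
functions
$$\sum_ka_k^rb_k^s=\beta\alpha\left(\tfrac12\tr(x^ry^s)\right),\qquad r+s\text{ even}.$$
Hence $\beta\alpha$ is surjective.
\end{proof}

\end{document}
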